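\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{set}[lem]{Setting}
\newtheorem{notation}[lem]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\irr}{irr}
\newcommand{\intw}{\mathcal{I}\mathrm{ntw}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\src}{\mathrm{s}}

\numberwithin{equation}{section}

\title[The decomposition into paths in skew group algebras]{A short
  proof of the decomposition into paths in Morita reduced skew group
  algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

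\begin{abstract}
  Let a finite group act on the path algebra of a quiver and let $R$
  be the resulting skew group algebra. Le Meur gave formulas which
  expand the elements of the Morita reduction of $R$ along the paths
  of Demonet's quiver. This article gives a short and self-contained
  proof of these formulas. The intertwiners are regarded as elements
  of $R$, and their pairing becomes a contraction of paths against
  dual paths, with values in the degree zero part of $R$. One identity
  for this contraction shows that products of dual arrows are dual to
  products of arrows. Demonet's theorem is recovered along the way.
\end{abstract}

\maketitle

\section*{Introduction}

The representation theory of skew group algebras goes back to Reiten
and Riedtmann \cite{RR}, who computed, among other things, the quiver
of the skew group algebra of a cyclic group acting on a path algebra.

Let $\kk$ be an algebraically closed field, let $Q$ be a finite
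quiver, and let $G$ be a finite group whose order is invertible in
$\kk$. Suppose that $G$ acts on $\kk Q$, permuting the vertices and
preserving the span of the arrows, and put $R=\kk Q*G$. Demonet
\cite{Dem} found a quiver $Q_G$ and a full idempotent $\tilde e$ of
$R$ such that $\kk Q_G\simeq \tilde eR\tilde e$. To transport
relations or potentials from $Q$ to $Q_G$, as in \cite{LM1}, it is
necessary to expand a given element of $\tilde eR\tilde e$ along the
paths of $Q_G$. For potentials, this was done by Ginzburg \cite{G} and
by Bocklandt, Schedler and Wemyss \cite{BSW} for McKay quivers, by
Amiot and Plamondon \cite{AP} for groups of order two, by Giovannini
and Pasquali \cite{GP} for certain actions of cyclic groups, and by
Giovannini, Pasquali and Plamondon \cite{GPP} for abelian groups.

The general answer is due to Le Meur \cite[Theorems 1.25 and
1.27]{LM}: the coefficient of a path is obtained by pairing with a
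product of dual intertwiners. His proof, which seems to be the only
one in this generality, takes place in a monoidal category of
bimodules over the stabilisers. It describes duals of tensor products
and adjunctions there, proves that they are compatible, and carries
the outcome back to intertwiners through several explicit
isomorphisms. Surjectivity then comes from Demonet's theorem and
graded Morita theory.

This article proves the same theorems by computing inside $R$. Let
$R'$ be the skew group algebra of the dual quiver. Contracting paths
against dual paths gives a bracket $R_n\times R'_n\to R_0$ between the
components of degree $n$, and
\[
  [r_1r_2,\,r_2'r_1']=[\,r_1[r_2,r_2'],\,r_1'\,].
\]
Evaluation at a primitive idempotent turns the product of intertwiners
into the product of $R$, and their pairing into the bracket. The
identity above then cancels the arrows of $Q_G$ against their duals
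one at a time. Hence the paths of $Q_G$ are linearly independent and
have the expected coordinate forms. They span because $\tilde e$ is
full. No tensor product over a group algebra is formed, and the
results of \cite{Dem,LM} are not used. The only outside input is the
structure of a semisimple group algebra.

The ingredients have antecedents. Nested brackets with values in a
semisimple algebra, defined by means of a trace, appear in
\cite[Section 2.1]{BSW}, which is the closest earlier method; see also
Crawford \cite{Cr} for Hopf actions. The coefficient of the neutral
element in the bracket used here is, in degree one, essentially the
bilinear form of \cite[Section 3.2]{Dem}. The bracket itself is an
algebraic analogue of the inner product on a crossed product of a
$C^*$-correspondence, see \cite[Section 4]{Dea}, and the cancellation
of arrows is the familiar computation with Cuntz--Krieger relations
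\cite{CK}. The spanning argument is the usual one for full
idempotents, as in \cite[Section 3.1]{Dem} and \cite[Section
2.4]{BSW}. The contribution of this article is the observation that
Le Meur's pairing is this bracket, and the short proof that results.

\section{Definitions and main results}
\label{sec:main}

This section states the results. The definitions are those of
\cite[Section 1]{LM} in condensed notation, except for the bracket.
Section~\ref{sec:practical} contains an example, and is not needed for
the proofs, which are in Sections~\ref{sec:bracket} to
\ref{sec:proof}. Modules are left modules and paths are composed from
left to right.

\begin{set}
  \label{set}
  Let $\kk$ be an algebraically closed field, $Q_0$ a finite set, and
  $S=\bigoplus_{i\in Q_0}\kk e_i$ the algebra of functions on $Q_0$.
  Let $G$ be a finite group, of order invertible in $\kk$, acting on
  $Q_0$. Let $M=\bigoplus_{i,j}{}_iM_j$ be a finite dimensional
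  $S$-bimodule with a linear action of $G$ such that
  ${}^g({}_iM_j)={}_{gi}M_{gj}$.
\end{set}

The dual $M^*$ also fits this setting, with
${}_iM^*_j=({}_jM_i)^*$ and $({}^g\xi)({}^gm)=\xi(m)$. Hence every
construction below applies to $M^*$ as well.

\begin{notation}
  The following notation is fixed.
  \begin{itemize}
  \item $T=T_S(M)$ and $T'=T_S(M^*)$ are the tensor algebras, and
    $R=T*G$ and $R'=T'*G$ are their skew group algebras. Tensor signs
    are omitted in these algebras, so that $gp={}^gp\,g$ for $g\in G$
    and $p\in T$. They are graded by tensor degree, and
    $B=S*G=R_0=R'_0$.
  \item $I$ is a set of representatives of the orbits in $Q_0$. For
    $i\in I$, the stabiliser is $G_i$, and $[G/G_i]$ and $\irr(G_i)$
    are sets of representatives of the cosets $gG_i$ and of the simple
    $\kk G_i$-modules.
  \item For $U\in\irr(G_i)$, the idempotent $\eps_U\in\kk G_i$ is such
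    that $U\simeq\kk G_i\eps_U$. For $a=(i,U)$, put $e_a=e_i\eps_U$.
    Finally, $\tilde e=\sum_ae_a$.
  \end{itemize}
\end{notation}

\subsection{The intertwiners and Demonet's quiver}

Let $\ul i=i_0,\dots,i_n$ be a sequence in $I$, where $n\geqslant0$. A
\emph{sequence of representatives} for $\ul i$ is a sequence
$\ul y=y_1,\dots,y_n$ with $y_t\in[G/G_{i_t}]$. Removing the underline
means taking the product, so $y=y_1\cdots y_n$. Put
\[
  M_{\ul y}(\ul i)={}_{j_0}M_{j_1}\otimes_\kk\cdots\otimes_\kk
  {}_{j_{n-1}}M_{j_n}\subseteq T_n,
  \qquad\text{where } j_t=y_1\cdots y_t\cdot i_t .
\]
When $n=0$, this space is $\kk e_{i_0}$ and $y=1$.

\begin{defn}
  \label{def:module}
  For $V\in\irr(G_{i_n})$, let
  \[
    M(\ul i;V)=\bigoplus_{\ul y}M_{\ul y}(\ul i)\otimes_\kk yV,
  \]
  where $yV$ is a copy of $V$. An element $g\in G_{i_0}$ acts by
  $g(p\otimes yv)={}^gp\otimes z(hv)$. Here $\ul z$ is the sequence of
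  representatives such that
  $gy_1\cdots y_tG_{i_t}=z_1\cdots z_tG_{i_t}$ for all $t$, and
  $h=z^{-1}gy\in G_{i_n}$. An \emph{intertwiner} of degree $n$ is a
  $\kk G_{i_0}$-linear map $U\to M(\ul i;V)$, where
  $U\in\irr(G_{i_0})$.
\end{defn}

The vertices of \emph{Demonet's quiver} $Q_G$ are the pairs $(i,U)$
with $i\in I$ and $U\in\irr(G_i)$. Its arrows $(i,U)\to(j,V)$ are the
elements of any chosen basis of $\Hom_{\kk G_i}(U,M(i,j;V))$. The
source of a path $\gamma$ is denoted by $\src(\gamma)$.

\subsection{The algebra of intertwiners}

\begin{defn}
  Let $f\colon U\to M(\ul i;V)$ and $f'\colon V\to M(\ul i';W)$ be
  intertwiners, where $\ul i'$ starts at the last term of $\ul i$. Let
  $\ul i''$ be the sequence obtained by gluing them at that term. For
  $u\in U$, write $f(u)=\sum p\otimes yv$ and, for each term of this
  sum, write $f'(v)=\sum p'\otimes y'w$. Put
  \begin{equation}
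    \label{eq:product}
    (f'\circledast f)(u)=\sum\sum p\,{}^yp'\otimes yy'w\in M(\ul i'';W).
  \end{equation}
  The \emph{algebra of intertwiners} is
  $\intw=\bigoplus_{n,\ul i,U,V}\Hom_{\kk G_{i_0}}(U,M(\ul i;V))$ with
  the product $\circledast$, all other products being zero.
\end{defn}

\subsection{Dual intertwiners and the pairing}

Put $\ul i^o=i_n,\dots,i_0$. Every sequence of representatives $\ul y$
for $\ul i$ determines a sequence of representatives
$\ul x=x_{n-1},\dots,x_0$ for $\ul i^o$ and an element $h\in G_{i_0}$
by
\begin{equation}
  \label{eq:x}
  x_{n-1}\cdots x_tG_{i_t}=(y_{t+1}\cdots y_n)^{-1}G_{i_t}
  \quad(0\leqslant t<n),\qquad y^{-1}=xh .
\end{equation}

\begin{defn}
  \label{def:pairing}
  Let $f\colon U\to M(\ul i;V)$ and
  $\varphi\colon V\to M^*(\ul i^o;U)$ be intertwiners. For $u\in U$,
  write $f(u)=\sum m_1\cdots m_n\otimes yv$. For each term of this
  sum, take $\ul x$ and $h$ as in \eqref{eq:x}, and write the
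  $\ul x$-component of $\varphi(v)$ as
  $\sum\xi_n\cdots\xi_1\otimes xu'$. The scalar $(f|\varphi)$ is
  defined by
  \begin{equation}
    \label{eq:pairing}
    (f|\varphi)\,u=\sum\sum\ \prod_{t=1}^n\xi_t\bigl({}^{y^{-1}}m_t\bigr)\ h^{-1}u'
    \qquad\text{for all }u\in U .
  \end{equation}
  The pairing is extended bilinearly, by zero when the data
  $(\ul i,U,V)$ of $f$ and $\varphi$ differ.
\end{defn}

This is the pairing of \cite[Definition 4.7]{LM}. The formula
displayed in \cite[Proposition 1.20]{LM} has $h$ in place of $h^{-1}$.
That is a misprint, see Remark~\ref{rem:misprint}.

\begin{prop}
  \label{prop}
  \begin{enumerate}
  \item The operation $\circledast$ yields intertwiners, and $\intw$
    is an associative and unital algebra.
  \item The scalar $(f|\varphi)$ exists, and $(-|-)$ is a
    non-degenerate pairing between $\Hom_{\kk G_{i_0}}(U,M(\ul i;V))$
    and $\Hom_{\kk G_{i_n}}(V,M^*(\ul i^o;U))$.
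  \end{enumerate}
\end{prop}

In particular, the arrows $\alpha\colon(i,U)\to(j,V)$ of $Q_G$ have a
dual basis, consisting of intertwiners
$\alpha^\vee\colon V\to M^*(j,i;U)$. For a path
$\gamma=\alpha_1\cdots\alpha_n$ of $Q_G$, put
\[
  f_\gamma=\alpha_n\circledast\cdots\circledast\alpha_1,
  \qquad
  \varphi_\gamma=\alpha_1^\vee\circledast\cdots\circledast\alpha_n^\vee .
\]
For the trivial path at $(i,U)$, both are the identity of $U$.

\subsection{The bracket}

For $m_t\in{}_{j_{t-1}}M_{j_t}$ and $\xi_t\in M^*$, put
\[
  [m_1\cdots m_n,\ \xi_n\cdots\xi_1]=\xi_1(m_1)\cdots\xi_n(m_n)\,e_{j_0}.
\]
This defines a bilinear map $T_n\times T'_n\to S$. For $n=0$, it is
understood to be the product of $S$.

\begin{defn}
  The \emph{bracket} is the bilinear map $R_n\times R'_n\to B$ such
  that
  \begin{equation}
    \label{eq:bracket}
    [pg,\,qh]=[p,{}^gq]\,gh
    \qquad(p\in T_n,\ q\in T'_n,\ g,h\in G).
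  \end{equation}
\end{defn}

\subsection{The comparison with the Morita reduction}

\begin{thm}[{\cite[Theorem 1.25]{LM}}]
  \label{thm:A}
  Keep Setting~\ref{set}.
  \begin{enumerate}
  \item The map $\gamma\mapsto f_\gamma$ induces an isomorphism of
    algebras $\kk Q_G\to\intw^{\mathrm{op}}$.
  \item Every intertwiner $f\colon U\to M(i_0,\dots,i_n;V)$ satisfies
    \[
      f=\sum_\gamma(f|\varphi_\gamma)\,f_\gamma ,
    \]
    the sum being over the paths
    $(i_0,U)\to(i_1,\bullet)\to\cdots\to(i_{n-1},\bullet)\to(i_n,V)$
    of $Q_G$.
  \end{enumerate}
\end{thm}

Suppose now that $U=\kk G_i\eps_U$ for every vertex $(i,U)$. By
Lemma~\ref{lem:modules} below, $p\otimes yv\mapsto pyv$ identifies the
spaces $M(\ul i;V)$ with direct summands of the spaces $e_iR_ne_b$,
where $b=(i_n,V)$ and $i=i_0$. For an intertwiner $f$ with domain $U$,
put
\[
  \bar f=f(\eps_U),
\]
and extend this notation linearly. Thus $\bar f\in R$, and
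$\bar\varphi\in R'$ for intertwiners $\varphi$ relative to $M^*$.
Define $\Xi\colon\tilde eR\tilde e\to\intw^{\mathrm{op}}$ as follows.
For $\theta\in e_aR_ne_b$ with $a=(i,U)$, the element $\Xi(\theta)$ is
the sum of the components of the map $u\mapsto u\theta$ from $U$ to
$e_iR_ne_b$.

\begin{thm}[{\cite[Theorem 1]{Dem}, \cite[Theorem 1.27]{LM}}]
  \label{thm:B}
  Keep Setting~\ref{set} and suppose that $U=\kk G_i\eps_U$ for every
  vertex $(i,U)$ of $Q_G$.
  \begin{enumerate}
  \item The algebras $R$ and $\tilde eR\tilde e$ are Morita
    equivalent, and $a\mapsto e_a$, $\alpha\mapsto\bar\alpha$ induces
    an isomorphism of algebras $\kk Q_G\to\tilde eR\tilde e$.
  \item $\Xi$ is an isomorphism of algebras. Its composition with the
    isomorphism of \textup{(1)} is the isomorphism of
    Theorem~\ref{thm:A}.
  \item When $\kk Q_G$ and $\tilde eR\tilde e$ are identified by
    \textup{(1)}, every $\theta\in\tilde eR\tilde e$ satisfies
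    \[
      \theta=\sum_{\gamma\text{ path in }Q_G}(\Xi(\theta)|\varphi_\gamma)\,\gamma .
    \]
  \end{enumerate}
\end{thm}

The proof also gives a formula which involves no coset
representatives. If $\theta$ has degree $n$ and $\gamma$ has length
$n$, then
\begin{equation}
  \label{eq:coefficient}
  [\theta,\bar\varphi_\gamma]
  =(\text{coefficient of $\gamma$ in $\theta$})\cdot e_{\src(\gamma)} .
\end{equation}

\section{Practical aspects}
\label{sec:practical}

To apply \eqref{eq:coefficient}, choose bases of the spaces
$e_aR_1e_b$ as arrows, compute the dual bases of the spaces
$e_bR'_1e_a$, and multiply the latter in $R'$. Here is an example in
which $G$ is arbitrary. Arrows are identified with their images in $R$
and $R'$.

Let $Q_0=\{\bullet\}\sqcup G$, and let $M$ have as a basis the arrows
$c_g\colon\bullet\to g$ and $d_g\colon g\to\bullet$, for $g\in G$. The
group fixes $\bullet$ and acts on the remaining data by left
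translation. Take $I=\{\bullet,1\}$. Let $E^U_{st}$ be matrix units of
$\kk G$, and take $\eps_U=E^U_{11}$. Since $e_\bullet R_1e_1=\kk G\,c_1$
and $e_1R_1e_\bullet=d_1\kk G$, the arrows of $Q_G$ may be taken to be
\[
  \alpha^U_s=E^U_{1s}c_1,\qquad\beta^U_s=d_1E^U_{s1}
  \qquad(U\in\irr(G),\ 1\leqslant s\leqslant\dim U).
\]
Now $[c_1,c_1^*]=e_\bullet$ and $[d_1g,d_1^*]=\delta_{g,1}e_1$, and the
coefficient of $1$ in $E^U_{st}$ is $\delta_{s,t}\dim U/|G|$. Hence
\[
  (\alpha^U_s)^\vee=c_1^*E^U_{s1},\qquad
  (\beta^U_s)^\vee=\frac{|G|}{\dim U}\,E^U_{1s}d_1^* .
\]
The potential $W=\sum_gc_gd_g$ commutes with $G$ and satisfies
$[W,d_1^*c_1^*]=e_\bullet$. Therefore
\[
  \bigl[\tilde eW\tilde e,\,(\beta^V_t)^\vee(\alpha^U_s)^\vee\bigr]
  =\frac{|G|}{\dim V}\,e_\bullet E^V_{1t}E^U_{s1}.
\]
Since $e_1W=0$, it follows that
$\tilde eW\tilde e=\sum_{U,s}\frac{|G|}{\dim U}\,\alpha^U_s\beta^U_s$.

\begin{rem}
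  \label{rem:misprint}
  In this example, let $G$ have order $3$, let $U$ be a non-trivial
  character $\chi$, and let $[G/G_\bullet]=\{1\}$. The only arrow
  starting at $(\bullet,U)$ is
  $\alpha=\frac13\sum_g\chi(g)^{-1}c_gg$, and its term of index $g$
  has $y=g$, $x=1$ and $h=g^{-1}$. So \eqref{eq:pairing} pairs it with
  $c_1^*\eps_U$ to $\frac13\sum_g\chi(g)^{-1}\chi(g)=1$. With $h$ in
  place of $h^{-1}$, the result would be
  $\frac13\sum_g\chi(g)^{-2}=0$, and the pairing would be degenerate.
\end{rem}

\section{Details on the bracket}
\label{sec:bracket}

This section proves the identity announced in the introduction and
deduces that the bracket is non-degenerate. It starts with the
standard properties of $\tilde e$.

\begin{lem}
  \label{lem:idempotents}
  For all vertices $a,b$ of $Q_G$, the space $e_aBe_b$ is $\kk e_a$ if
  $a=b$, and is zero otherwise. Moreover, $B\tilde eB=B$.
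\end{lem}
\begin{proof}
  For $i,j\in I$, the space $e_iBe_j$ is spanned by the $e_ig$ such
  that $gj=i$. It is therefore zero if $i\neq j$, and it is the
  algebra $e_i\kk G_i\simeq\kk G_i$ if $i=j$. Now $\kk G_i$ is a
  product of matrix algebras over $\kk$, and the $\eps_U$ are
  idempotents of rank one, one in each factor. This proves the first
  claim. It also shows that the ideal $B\tilde eB$ contains $e_i$ for
  all $i\in I$. Hence this ideal contains every $e_{gi}=ge_ig^{-1}$,
  and so it contains $1$.
\end{proof}

\begin{lem}
  \label{lem:nesting}
  Let $m,n\geqslant0$. For $r_1\in R_m$, $r_1'\in R'_m$, $r_2\in R_n$
  and $r_2'\in R'_n$,
  \begin{equation}
    \label{eq:nesting}
    [r_1r_2,\,r_2'r_1']=[\,r_1[r_2,r_2'],\,r_1'\,].
  \end{equation}
  In particular, for $r\in R_n$, $r'\in R'_n$ and $\lambda,\mu\in B$,
  \begin{equation}
    \label{eq:linear}
    [r\lambda,r']=[r,\lambda r'],\qquad
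    [\lambda r,r'\mu]=\lambda[r,r']\mu .
  \end{equation}
\end{lem}
\begin{proof}
  Choose bases of the spaces ${}_iM_j$. Then $T_n$ has a basis of
  paths $p$, and $T'_n$ has the basis of the reversed dual paths
  $p^*$. In these bases, $[p,q^*]=\delta_{p,q}e_{\src(p)}$. For
  $r_t=p_t$ and $r_t'=q_t^*$, both sides of \eqref{eq:nesting} equal
  $e_{\src(p_1)}$ if $p_1=q_1$, $p_2=q_2$ and $p_1p_2\neq0$, and both
  vanish otherwise. So \eqref{eq:nesting} holds on $T$ and $T'$.

  In general, let $r_t=p_tg_t$ and $r_t'=q_th_t$, with $p_t\in T$,
  $q_t\in T'$ and $g_t,h_t\in G$, and put $g=g_1g_2h_2$. The bracket
  $T_n\times T'_n\to S$ is $G$-equivariant by its definition. Hence
  \begin{align*}
    [r_1r_2,\,r_2'r_1']
    &=[\,p_1\,{}^{g_1}p_2,\ {}^{g_1g_2}q_2\,{}^{g}q_1\,]\,gh_1\\
    &=[\,p_1\,{}^{g_1}[p_2,{}^{g_2}q_2],\ {}^{g}q_1\,]\,gh_1
      =[\,r_1[r_2,r_2'],\,r_1'\,].
  \end{align*}
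  In degree zero, the bracket is the product of $B$. So
  \eqref{eq:linear} follows by taking $(r_2,r_2')=(1,\lambda)$, and
  then $(r_1,r_1')=(\lambda,\mu)$.
\end{proof}

By these two lemmas, the bracket maps $e_aR_ne_b\times e_dR'_ne_c$ to
$\kk e_a$, and it vanishes there unless $a=c$ and $b=d$.

\begin{lem}
  \label{lem:perfect}
  The pairing $e_aR_ne_b\times e_bR'_ne_a\to\kk e_a$ given by the
  bracket is non-degenerate.
\end{lem}
\begin{proof}
  Let $r=\sum_gp_gg$ be a non-zero element of $e_aR_ne_b$, where
  $p_g\in T_n$. Choose $g$ with $p_g\neq0$, and then $q\in T'_n$ with
  $[p_g,{}^gq]\neq0$. Then $[r,q]=\sum_h[p_h,{}^hq]h$ is non-zero.
  Since $1\in B\tilde eB$, there is $\lambda\in B$ with
  $[r,q]\lambda\tilde e\neq0$. This element lies in
  $e_aB\tilde e=\kk e_a$, so it is equal to
  $[r,q]\lambda e_a=[r,e_bq\lambda e_a]$. Thus $e_aR_ne_b$ embeds in
  the dual of $e_bR'_ne_a$. Exchanging $M$ and $M^*$ shows that these
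  two spaces have the same finite dimension.
\end{proof}

\section{Intertwiners}
\label{sec:intertwiners}

This section expresses $\circledast$ and $(-|-)$ in terms of $R$. The
formulas \eqref{eq:product} and \eqref{eq:pairing} are unaffected when
the simple modules are replaced by isomorphic ones. Hence, from now on
and without loss of generality, $U=\kk G_i\eps_U$ for every vertex
$(i,U)$.

\begin{lem}
  \label{lem:modules}
  Let $i\in I$ and let $b=(j,V)$ be a vertex of $Q_G$. Then
  $p\otimes yv\mapsto pyv$ is an isomorphism
  \[
    \bigoplus_{\ul i}M(\ul i;V)\xrightarrow{\ \sim\ }e_iR_ne_b,
  \]
  where $\ul i=i_0,\dots,i_n$ runs over the sequences with $i_0=i$ and
  $i_n=j$. It turns the action of $G_i$ into left multiplication.
\end{lem}
\begin{proof}
  By induction on $t$, every sequence $i=j_0,j_1,\dots,j_n$ in $Q_0$
  can be written in exactly one way as $j_t=y_1\cdots y_t\cdot i_t$
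  with $i_t\in I$ and $y_t\in[G/G_{i_t}]$. So $e_iT_n$ is the direct
  sum of the $M_{\ul y}(\ul i)$ with $i_0=i$. For
  $p\in M_{\ul y}(\ul i)$ and $g\in G$, the product $pge_j=pe_{gj}g$
  is $pg$ if $i_n=j$ and $g\in yG_j$, and is zero otherwise. Hence
  \[
    e_iR_ne_j=\bigoplus_{\ul i,\ul y}M_{\ul y}(\ul i)\otimes_\kk y\,\kk G_j ,
  \]
  where $\ul i$ is as in the statement. Multiplying on the right by
  $\eps_V$ gives the isomorphism. Finally,
  $g\,pyv={}^gp\,z(hv)$ in the notation of
  Definition~\ref{def:module}.
\end{proof}

This isomorphism is treated as an identification. Since $u=u\eps_U$
for $u\in U$, every intertwiner $f$ with domain $U$ satisfies
$f(u)=u\bar f$.

\begin{lem}
  \label{lem:product}
  The map $f\mapsto\bar f$ is a graded isomorphism of algebras
  $\intw^{\mathrm{op}}\to\tilde eR\tilde e$, with inverse $\Xi$.
\end{lem}
\begin{proof}
  For every $\kk G_i$-module $N$, evaluation at $\eps_U$ is a
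  bijection $\Hom_{\kk G_i}(U,N)\to\eps_UN$, whose inverse maps
  $\theta$ to $u\mapsto u\theta$. Taking $N=e_iR_ne_b$ shows that
  $f\mapsto\bar f$ is bijective, with inverse $\Xi$. In the notation
  of \eqref{eq:product},
  \[
    u\bar f\,\ol{f'}=\sum pyv\,\ol{f'}=\sum py\,f'(v)
    =\sum\sum p\,{}^yp'\,yy'w=(f'\circledast f)(u).
  \]
  So $f'\circledast f$ is an intertwiner and
  $\ol{f'\circledast f}=\bar f\,\ol{f'}$. If $f$ and $f'$ are not
  composable, then $\bar f\,\ol{f'}=0$ because the $e_a$ are
  orthogonal.
\end{proof}

\begin{lem}
  \label{lem:pairing}
  Let $\varphi\colon V\to M^*(\ul i^o;U)$ be an intertwiner of degree
  $n$, let $a=(i_0,U)$, and let $f\in\intw$ have degree $n$. Then
  $(f|\varphi)$ is well defined and
  \[
    [\bar f,\bar\varphi]=(f|\varphi)\,e_a .
  \]
\end{lem}
\begin{proof}
  Let $b=(i_n,V)$. By linearity, assume that $f$ is an intertwiner.
  Both sides vanish unless $\bar f\in e_aR_ne_b$. So assume that $f$
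  maps $U$ to $M(\ul i';V)$, with $i'_0=i_0$ and $i'_n=i_n$, and write
  $[\bar f,\bar\varphi]=\kappa e_a$ with $\kappa\in\kk$. Let $u\in U$.
  Write $f(u)=\sum pyv$ with $p=m_1\cdots m_n$, and
  $\varphi(v)=\sum qxu'$ with $q=\xi_n\cdots\xi_1$, the latter sum
  including all $\ul x$. By \eqref{eq:linear} and \eqref{eq:bracket},
  \begin{align*}
    \kappa\,e_{i_0}u=[f(u),\bar\varphi]=\sum[py,\varphi(v)]
    &=\sum\sum[p,{}^yq]\,yxu'\\
    &=\sum\sum\ \prod_{t=1}^n\xi_t\bigl({}^{y^{-1}}m_t\bigr)\,e_{i_0}\,yxu' .
  \end{align*}
  The tensor ${}^{y^{-1}}p$ passes through the vertices
  $(y_{t+1}\cdots y_n)^{-1}\cdot i'_t$, and $q$ passes in the opposite
  direction through the vertices $x_{n-1}\cdots x_t\cdot i_t$. A term
  vanishes unless these agree for all $t$. As the elements of $I$ lie
  in distinct orbits, this gives $\kappa=0$ when $\ul i'\neq\ul i$.
  When $\ul i'=\ul i$, only the $\ul x$ of \eqref{eq:x} contributes,
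  and $yx=h^{-1}$. Thus the right-hand side of \eqref{eq:pairing} is
  $\kappa u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
  Part (1) follows from Lemma~\ref{lem:product}. By
  Lemma~\ref{lem:pairing}, the non-degenerate pairing of
  Lemma~\ref{lem:perfect} is the orthogonal direct sum, over $\ul i$,
  of the pairings in (2). So each of these is non-degenerate.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
  Let $\gamma=\alpha_1\cdots\alpha_n$ be a path of $Q_G$.
  Lemma~\ref{lem:product}, applied to $M$ and to $M^*$, gives
  \[
    \bar f_\gamma=\bar\alpha_1\cdots\bar\alpha_n,
    \qquad
    \bar\varphi_\gamma=\ol{\alpha_n^\vee}\cdots\ol{\alpha_1^\vee}.
  \]
  The $e_a$ are orthogonal idempotents with sum $\tilde e$, and the
  $\bar\alpha$ for $\alpha\colon a\to b$ form a basis of $e_aR_1e_b$.
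  So $\gamma\mapsto\bar f_\gamma$ induces a graded homomorphism of
  algebras $\kk Q_G\to\tilde eR\tilde e$.

  First, this homomorphism is surjective. It is so in degree $0$ by
  Lemma~\ref{lem:idempotents}, and in degree $1$ by the choice of the
  arrows. Since $B\tilde eB=B$,
  \[
    \tilde eR_{n+1}\tilde e=\tilde eR_nBR_1\tilde e
    =\tilde eR_nB\tilde eBR_1\tilde e
    =(\tilde eR_n\tilde e)(\tilde eR_1\tilde e),
  \]
  and surjectivity follows by induction.

  Next, for all paths $\gamma$ and $\gamma'$ of the same length,
  \begin{equation}
    \label{eq:dual}
    [\bar f_\gamma,\bar\varphi_{\gamma'}]
    =\delta_{\gamma,\gamma'}\,e_{\src(\gamma)} .
  \end{equation}
  In length $0$, this is the orthogonality of the $e_a$. In length
  $1$, it is the definition of the dual arrows together with
  Lemma~\ref{lem:pairing}. For paths $\gamma\alpha$ and $\gamma'\beta$
  of the same length, with last arrows $\alpha$ and $\beta$, the
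  identity \eqref{eq:nesting} gives
  \[
    [\bar f_\gamma\bar\alpha,\ \ol{\beta^\vee}\bar\varphi_{\gamma'}]
    =[\,\bar f_\gamma[\bar\alpha,\ol{\beta^\vee}],\ \bar\varphi_{\gamma'}]
    =\delta_{\alpha,\beta}\,[\bar f_\gamma,\bar\varphi_{\gamma'}].
  \]
  So \eqref{eq:dual} follows by induction.

  Finally, let $\theta\in\tilde eR_n\tilde e$. By surjectivity,
  $\theta=\sum_\gamma\kappa_\gamma\bar f_\gamma$ for some scalars
  $\kappa_\gamma$, the sum being over the paths of length $n$. By
  \eqref{eq:dual} and Lemma~\ref{lem:pairing},
  \[
    \kappa_\gamma\,e_{\src(\gamma)}=[\theta,\bar\varphi_\gamma]
    =(\Xi(\theta)|\varphi_\gamma)\,e_{\src(\gamma)} .
  \]
  Hence the $\kappa_\gamma$ are unique, and
  $\kk Q_G\to\tilde eR\tilde e$ is an isomorphism. Also
  $R\tilde eR=R$ by Lemma~\ref{lem:idempotents}, which gives the
  Morita equivalence. This proves parts (1) and (3) of
  Theorem~\ref{thm:B}, as well as \eqref{eq:coefficient}. The
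  isomorphism $\Xi$ of Lemma~\ref{lem:product} maps $\bar f_\gamma$ to
  $f_\gamma$, which proves Theorem~\ref{thm:B}(2) and
  Theorem~\ref{thm:A}(1). Taking $\theta=\bar f$ and applying $\Xi$
  proves Theorem~\ref{thm:A}(2), because $(f|\varphi_\gamma)=0$ unless
  $\gamma$ has the stated shape.
\end{proof}

\begin{rem}
  The hypotheses on $\kk$ and $|G|$ were used only in
  Lemma~\ref{lem:idempotents}. Both theorems therefore hold over any
  field $\kk$ such that each $\kk G_i$ is a product of matrix algebras
  over $\kk$, even if the characteristic of $\kk$ divides $|G|$.
\end{rem}

\end{document}
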